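\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1.\ }}
\newcommand{\mycase}[1]{\medskip\noindent{\bf CASE #1:\ }}
\newcommand{\Bb}{\mathcal{B}}

\begin{document}
\title{Improving Euclidean TSP tours in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-opt heuristic for the traveling salesman problem repeatedly shortens a tour by exchanging at most $k$ of its edges. Finding one such exchange, called an improving $k$-move, is W[1]-hard even if every city has a constant number of candidate edges. The published algorithms take time $n^{\Theta(k)}$.

We show that the exponent can be made independent of $k$ in three standard settings in the Euclidean plane. For arbitrary points with $L$-bit coordinates and a 2-optimal tour, the best $k$-move whose new edges come from lists of $K$ nearest neighbors, or are Delaunay edges of order $K$, can be found in time $(K+\log L)^{O(k)}n$. For uniformly random points we need no restriction on the edges or the tour: an improving $k$-move, if there is one, is found in time $(k\log n)^{O(k)}n$. For adversarial points perturbed by Gaussian noise of standard deviation $\sigma$, in time $(k\log n/\sigma)^{O(k)}n$ we either shorten a given tour or determine that it has no improving $k$-move. The last two results hold with high probability, for all tours simultaneously.
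\end{abstract}

\section{Introduction}

An instance of the Euclidean Traveling Salesman Problem (TSP) is a set $P$ of $n$ points in the plane, and the task is to find a shortest Hamiltonian cycle, or \emph{tour}, through $P$. Large instances are usually attacked by local search. A \emph{$k$-move} replaces at most $k$ edges of a tour $H$ so that the result is again a tour. It is \emph{improving} if the new tour is shorter, and $H$ is \emph{$k$-optimal} if it has no improving $k$-move. Such moves go back to Croes~\cite{croes} and underlie the heuristics of Lin and Kernighan~\cite{lk} and Helsgaun~\cite{helsgaun}. To explain their success, the case $k=2$ has been analyzed on uniformly random points~\cite{ckt} and on adversarial points with Gaussian noise~\cite{mv,km}.

For larger $k$, already a single step is expensive. With general weights, detecting an improving $k$-move is W[1]-hard, as proved by Marx~\cite{marx}; see also Guo et al.~\cite{guo}. De~Berg, Buchin, Jansen and Woeginger~\cite{berg} lowered the exponent of exhaustive search from $k$ to $\lfloor 2k/3\rfloor+1$. Cygan, Kowalik and Soca{\l}a~\cite{cks} obtained $(1/4+o(1))k$, and Gaspers~\cite{gaspers} recently reached $(253/1215+o(1))k$. Faster algorithms that exploit planar geometry were given for $k=2,3$~\cite{berg,lv}.

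Practical solvers take new edges from short \emph{candidate lists}, such as the five nearest neighbors of every city. Bonnet, Iwata, Jansen and Kowalik~\cite{bijk} asked whether this makes $k$-moves easy to find, and for abstract graphs their answer was negative. They gave quasi-linear algorithms for $k\le 7$ in graphs of bounded degree, but the problem stays W[1]-hard in subcubic graphs, where $k=9$ is already as hard as triangle detection. (The exponent lower bounds in~\cite{guo,bijk} assume the Exponential Time Hypothesis, whose refutation was announced recently, see~\cite{sh}. The W[1]-hardness is unaffected.)

\heading{Our Results}
We show that in the plane the question of Bonnet et al.\ has a positive answer for every $k$. Call $pq$ a \emph{$K$-Delaunay edge} if some closed disk with $p$ and $q$ on its boundary contains at most $K$ further points of $P$ (cf.~\cite{ghk}). If $q$ is among the $K$ nearest neighbors of $p$, then the disk with diameter $pq$ is such a disk. The definition also covers minimum spanning trees and, for points in general position, the Delaunay triangulation.

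For a 2-optimal tour through points with $L$-bit coordinates, we find the best $k$-move that adds only $K$-Delaunay edges in time $(K+\log L)^{O(k)}n$ (Theorem~\ref{thm:lists}). Since $(\log L)^{O(k)}\le k^{O(k)}L$, the problem is fixed-parameter tractable in $k+K$. A tour that is not 2-optimal can be improved in $O(n^2)$ time, so this bounds the worst-case cost of every step of a search that tries 2-moves first.

We then drop the candidate lists. For uniformly random points we find an improving $k$-move in any tour that has one, in time $(k\log n)^{O(k)}n$ (Theorem~\ref{thm:uniform}). In the smoothed model of~\cite{mv,km}, with noise $\sigma$, we shorten any tour that is not $k$-optimal in time $(k\log n/\sigma)^{O(k)}n$ (Theorem~\ref{thm:smoothed}). This last algorithm is \emph{permissive} in the sense of Marx and Schlotter~\cite{ms}: the shorter tour may differ from $H$ in more than $k$ edges. A local search built on it still stops only at a $k$-optimal tour. Table~\ref{tab} summarizes the bounds. They concern one step of the search, not the number of steps, and we have not optimized the constants.

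\begin{table}[t]
\begin{center}
\begin{tabular}{l|l|c|c}
points & added edges & previous~\cite{bijk,cks,gaspers} & this paper\\
\midrule
arbitrary, 2-optimal tour & $K$-Delaunay & $n^{\Theta(k)}$ & $(K+\log L)^{O(k)}n$\\
uniformly random & all & $n^{\Theta(k)}$ & $(k\log n)^{O(k)}n$\\
Gaussian perturbation & all & $n^{\Theta(k)}$ & $(k\log n/\sigma)^{O(k)}n$
\end{tabular}
\end{center}
\caption{\label{tab}Time for one step of the local search.}
\end{table}

\heading{Our Approach}
A $k$-move may consist of many distant exchanges. Whether they produce a tour together depends on their order along $H$, and this is what makes bounded degree insufficient. We use a stronger property: the candidate graph stays sparse when arbitrary subpaths of $H$ are contracted. If every such contraction has at most $d$ edges per vertex, we find the best move in time $d^{O(k)}n$. The algorithm combines the buckets and dependence graphs of~\cite{cks} with dynamic programming over a sequence of merges. The latter technique is due to Guillemot and Marx~\cite{gm} and was developed into the theory of twin-width~\cite{tww1,tww3}. We give a direct proof, because $d$ grows with the input and we need the dependence on it to be $d^{O(k)}$.

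The main new step is to bound $d$. A 2-optimal tour cuts an empty disk in chords, and we show that the angles of nested chords with the same direction shrink cubically. Hence a $K$-Delaunay edge meets only $O(K+\log L)$ tour edges. The sampling method of Clarkson and Shor~\cite{cs} turns this into $d=O(K+\log L)$.

For random points the key fact is that a long edge through a densely populated region can pick up nearby points at a profit. Thus locally optimal tours have no such edges. In the smoothed model a move may still add one, but then the profit pays for rounding the whole move to a coarse grid.

\section{Preliminaries}

We write $[i]=\{1,\ldots,i\}$ and assume $n\ge 4$ and $k\ge2$. The vertices are numbered $1,\ldots,n$ along $H$, and $H$ is directed accordingly. The total weight of a multiset of edges $F$ is $w(F)$. In the plane the weight of $pq$ is its length $|pq|$, and $B(z,r)$ is the closed disk with center $z$ and radius $r$.

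Arithmetic on real numbers takes unit time. Theorem~\ref{thm:lists} needs only the signs of sums of $O(k)$ signed distances between integer points. Such a sum is an algebraic integer of degree $2^{O(k)}$ whose conjugates are $O(k2^L)$, so its sign can also be found with $2^{O(k)}L^{O(1)}$ bit operations.

\subsection{Modifications and their patterns}

Let $G$ be an edge-weighted graph containing $H$. A \emph{modification of size $s$} is a pair $(E^-,E^+)$, where $E^-\subseteq E(H)$, $E^+$ is a multiset of edges of $G$, and $|E^-|+|E^+|\le s$. Its \emph{result} is the multigraph $H-E^-+E^+$ on $[n]$, and its \emph{gain} is $w(E^-)-w(E^+)$. A $k$-move is thus a modification of size $2k$ whose result is a tour. A modification is \emph{Eulerian} if its result is connected and has only even degrees. In the plane, shortcutting an Euler circuit turns such a result into a tour that is no longer.

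Let $v_1<\cdots<v_j$ be the endpoints of the edges in $E^-$ and $E^+$. Renaming $v_i$ to $i$ gives two multisets of edges on $[j]$, which we call the \emph{pattern} of the modification. This is a variant of the signatures of~\cite{berg} and the connection patterns of~\cite{cks}. The result of the modification is a subdivision of the multigraph obtained by applying the pattern to the cycle $1,\ldots,j,1$. So the pattern determines whether the result is a tour, and whether the modification is Eulerian.

\subsection{Geometry of 2-optimal tours}

Directed segments $ab$ and $cd$ are \emph{compatible} if
\begin{equation}\label{eq:2opt}
|ab|+|cd|\le |ac|+|bd|.
\end{equation}
Two incompatible tour edges define an improving 2-move, and $H$ is 2-optimal exactly when its edges are pairwise compatible. The following facts are standard. Part (b) is the packing argument of Chandra et al.~\cite{ckt}, and part (c) goes back to Flood~\cite{flood}.

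\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] Subsegments of compatible segments, with the inherited directions, are compatible.
\item[(b)] Among pairwise compatible segments, at most $864$ have length at least $r$ and meet a given disk of radius $r$.
\item[(c)] A 2-optimal tour through points that are not all on a line is a simple polygon.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For subsegments $a'b'$ and $c'd'$, substitute $|ac|\le|aa'|+|a'c'|+|c'c|$ and $|bd|\le|bb'|+|b'd'|+|d'd|$ into~\eqref{eq:2opt}.

(b) From each such segment take a subsegment of length $r$ that meets the disk. The tails lie in a square of side $4r$. Divide it into $144$ squares of side $r/3$, and divide the directions into six equal sectors. If $ab$ and $cd$ agree in both the square and the sector, then $|ac|<r/2$ and $|bd|\le|ac|+r$, contrary to (a).

(c) Suppose two edges meet at a point other than a common endpoint. By~\eqref{eq:2opt} and the equality case of the triangle inequality, they overlap on a line and have opposite directions. In particular, if a vertex is interior to an edge, both its own edges lie on that line and have the opposite direction. Extend two overlapping edges to maximal straight subpaths of constant direction. Neither can end in the interior of the other. So they have the same ends and together form the whole tour.
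\end{proof}

\section{The algorithm}

We first give an algorithm for graphs that are sparse with respect to the order of the tour. Then we show that Euclidean instances have this property.

\subsection{Basic setup}

A \emph{bucket} is an interval of $[n]$, and it is \emph{large} if it has more than one element. For a partition $\Bb$ of $[n]$ into buckets, $G/\Bb$ is the simple graph on $\Bb$ in which two buckets are adjacent when an edge of $G$ joins them.

\begin{definition}
A graph $G$ on $[n]$ is \emph{$d$-sparse} if $G/\Bb$ has at most $d|\Bb|$ edges for every partition $\Bb$ into buckets.
\end{definition}

We always take $d\ge2$. Every subgraph of a $d$-sparse graph, with the inherited order, is $d$-sparse. In particular $G$ is $2d$-degenerate, so after linear preprocessing we can look up any edge in $O(d)$ time.

\begin{lemma}\label{lem:hierarchy}
For a $d$-sparse graph one can compute in time $O(dn)$ partitions $\Bb_0,\Bb_1,\ldots$, from the singletons to $\{[n]\}$, and their quotient graphs, such that $\sum_t|\Bb_t|=O(n)$, every bucket of $\Bb_{t+1}$ is a union of at most two buckets of $\Bb_t$, and every large bucket of $\Bb_t$ has degree at most $16d$ in $G/\Bb_t$.
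\end{lemma}

\begin{proof}
Let $n_b=|\Bb_t|\ge2$. Group consecutive buckets into $\lfloor n_b/2\rfloor$ pairs, with at most one left over, and let $\Bb'$ be the resulting partition. The degrees in $G/\Bb'$ sum to at most $2d\lceil n_b/2\rceil\le4d\lfloor n_b/2\rfloor$. Hence at least half of the pairs have degree at most $8d$. Form $\Bb_{t+1}$ by merging only these pairs. Each new bucket has degree at most $16d$ in $G/\Bb_{t+1}$, and the degrees of the other buckets do not increase. The step takes $O(dn_b)$ time and leaves at most $5n_b/6$ buckets.
\end{proof}

\subsection{Dynamic programming over the buckets}

In this section we prove the following.

\begin{theorem}\label{thm:dp}
Let $G$ be $d$-sparse, with arbitrary real weights. A $k$-move of maximum gain in $G$, and an Eulerian modification of size $k$ and maximum gain, can be found in time $d^{O(k)}n$.
\end{theorem}

Fix a pattern on $[j]$, and let $F$ be the simple graph formed by all its edges. If the pattern removes the edge $ii'$ exactly $a^-$ times and adds it $a^+$ times, put $g_{ii'}(uv)=(a^--a^+)w(uv)$. We make two exceptions: $g_{ii'}(uv)=-\infty$ if $uv\notin E(G)$, and also if $a^-=1$ and $uv\notin E(H)$. The modifications with this pattern correspond to the increasing maps $f:[j]\to[n]$ for which $\sum_{ii'\in E(F)}g_{ii'}(f(i)f(i'))$ is finite, and this sum is the gain. Here and below, increasing means strictly increasing.

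For $C\subseteq[j]$, let $N[C]$ consist of $C$ and its neighbors in $F$, and let $E_C$ be the set of edges of $F$ with an end in $C$. An \emph{assignment} for $C$ at level $t$ is a nondecreasing map $b:N[C]\to\Bb_t$ such that
\begin{itemize}
\item[(A1)] no singleton bucket is used twice,
\item[(A2)] the elements of $N[C]\setminus C$ are mapped to singleton buckets, and
\item[(A3)] the ends of each edge of $E_C$ are mapped to equal or adjacent buckets.
\end{itemize}
We define
\[
T_t[C,b]=\max_f\sum_{ii'\in E_C}g_{ii'}(f(i)f(i')),
\]
where $f:N[C]\to[n]$ ranges over the increasing maps with $f(i)\in b(i)$ for all $i$. The maximum of an empty set is $-\infty$.

The \emph{dependence graph} $D_{C,b}$ has as its vertices the elements of $C$ that are mapped to large buckets. Two of them are adjacent if they are adjacent in $F$ or share a bucket. We call $(C,b)$ \emph{connected} if $D_{C,b}$ has vertex set $C\ne\emptyset$ and is connected. Only the values of connected pairs are stored. At level $0$ there are none. At the last level, $[j]$ with the constant map is connected, and its value is the maximum gain for our pattern.

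\heading{Splitting}
Let $b$ be any assignment for $C$, and let $C_1,\ldots,C_c$ be the components of $D_{C,b}$. Each $(C_a,b|_{N[C_a]})$ is a connected pair. Let $E_0$ be the set of edges in $E_C$ with both ends mapped to singletons, and identify a singleton with its element. Then
\begin{equation}\label{eq:split}
T_t[C,b]=\sum_{ii'\in E_0}g_{ii'}(b(i)b(i'))+\sum_{a=1}^cT_t[C_a,b|_{N[C_a]}].
\end{equation}
Indeed, the sets $E_0,E_{C_1},\ldots,E_{C_c}$ partition $E_C$, and $f$ is already determined outside $C_1\cup\cdots\cup C_c$. Moreover, $f$ is increasing if and only if it is increasing on $b^{-1}(I)$ for each large bucket $I$, and each such preimage lies in a single component. So the components can be optimized independently.

\heading{Refining}
For a connected pair $(C,b)$ at level $t+1$ we have
\begin{equation}\label{eq:refine}
T_{t+1}[C,b]=\max_{b'}T_t[C,b'],
\end{equation}
where $b'$ ranges over the at most $2^j$ assignments for $C$ at level $t$ with $b'(i)\subseteq b(i)$ for all $i$. This holds because every map $f$ of finite value determines such an assignment. We evaluate the right-hand side by~\eqref{eq:split}.

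\heading{Running time}
To list the connected pairs at level $t$, choose $C$, and choose which consecutive elements of $C$ share a bucket. There are at most $4^j$ choices. Each fixes a connected graph on $C$, formed by these consecutive pairs and $F[C]$. Take a spanning tree of it rooted at $\min C$, and attach the elements of $N[C]\setminus C$ as leaves using edges of $F$. The root has at most $|\Bb_t|$ possible buckets. Every other element has at most $16d+1$, since its parent lies in a large bucket. So there are $d^{O(j)}|\Bb_t|$ connected pairs.

We keep one search tree, with $d^{O(j)}$ entries, for each choice of $C$ and $b(\min C)$. By Lemma~\ref{lem:hierarchy}, all values for one pattern are then computed in time $d^{O(j)}n$, and an optimal map is recovered by backtracking. Theorem~\ref{thm:dp} now follows from the next lemma, since we can test each pattern for the required property. The counting argument follows Klazar~\cite{klazar}.

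\begin{lemma}
In time $d^{O(s)}$ one can list a family that contains the patterns of all modifications of size $s$ in $d$-sparse graphs.
\end{lemma}

\begin{proof}
The graph $F$ of such a pattern is $d$-sparse and has $j\le2s$ vertices and at most $s$ edges. For $0\le a\le\lceil\log_2j\rceil$, let $F_a$ be its quotient by consecutive intervals of length $2^a$, with a loop at each interval that contains an edge. Then $F_a$ has at most $e_a=\min\{s,2(d+1)j/2^a\}$ edges, and $\sum_ae_a=O(s\log d)$. We obtain $F_a$ from $F_{a+1}$ by replacing each edge with a subset of at most four pairs. So we can generate the candidates for $F=F_0$ from the top down, discarding those that exceed a bound $e_a$, in time $2^{O(\sum_a e_a)}=d^{O(s)}$. For each candidate there are $2^{O(s)}$ choices of multiplicities.
\end{proof}

\subsection{An algorithm running in time $(K+\log L)^{O(k)}n$ for candidate lists}

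Candidate edges may cross each other and the tour. The next lemma shows that two local conditions nevertheless control all contractions. We use the Hanani--Tutte theorem~\cite{tutte}: a graph is planar if it can be drawn so that any two edges without a common endpoint cross an even number of times.

\begin{lemma}\label{lem:sparse}
Let $H$ be a simple polygon with vertex set $P$, and let $c\ge2$ be an integer. Suppose that each edge $pq\in E(G)\setminus E(H)$ meets at most $c$ edges of $H$ and lies in a closed disk $\Omega_{pq}$ containing at most $c$ points of $P$. Then $G$ is $(24c+1)$-sparse.
\end{lemma}

\begin{proof}
Fix a partition $\Bb$. Each bucket $I$ spans a subpath $H_I$ of the polygon, and these subpaths are pairwise disjoint. The tour accounts for at most $|\Bb|$ edges of $G/\Bb$. Let $A$ be the set of the other edges, and for each $II'\in A$ fix an edge $pq$ of $G$ with $p\in I$ and $q\in I'$. A third bucket \emph{obstructs} $II'$ if it has a point in $\Omega_{pq}$ or its subpath meets the segment $pq$. At most $2c$ buckets obstruct $II'$.

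Select each bucket independently with probability $1/(2c)$. An edge of $A$ \emph{survives} if both its ends are selected and no bucket obstructing it is selected. This has probability at least $(2c)^{-2}(1-\frac1{2c})^{2c}\ge1/(16c^2)$.

We claim that the surviving edges form a planar graph. Place each bucket at its first point, and draw $II'$ along $H_I$, the segment $pq$, and $H_{I'}$. Consider two surviving edges with four distinct ends, represented by $pq$ and $p'q'$. Neither segment meets the two subpaths of the other edge. Also $p',q'\notin\Omega_{pq}$ and $p,q\notin\Omega_{p'q'}$. The power of a point with respect to $\Omega_{pq}$, minus its power with respect to $\Omega_{p'q'}$, is an affine function. It is negative at $p,q$ and positive at $p',q'$, so the two segments are disjoint. Hence the two curves are disjoint. A small perturbation gives a drawing in general position with the same property, and the claim follows from the Hanani--Tutte theorem.

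A planar graph has at most three edges per vertex. Taking expectations gives $|A|/(16c^2)\le3|\Bb|/(2c)$, that is, $|A|\le24c|\Bb|$.
\end{proof}

In the rest of this subsection $P\subseteq\{0,\ldots,2^L-1\}^2$, where $L\ge2$, and $P$ is not contained in a line.

\begin{lemma}\label{lem:cross}
If $H$ is 2-optimal, then every $K$-Delaunay edge $pq$ meets $O(K+\log L)$ edges of $H$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a disk witnessing that $pq$ is $K$-Delaunay. Its center is $(p+q)/2+t(q-p)^\perp$ for some real $t$, and $x\in\Omega$ if and only if
\[
\langle x-p,x-q\rangle\le2t\,\langle x-p,(q-p)^\perp\rangle .
\]
For $x\in P$ both inner products are integers, and the first has absolute value below $2\cdot4^L$. So $P\cap\Omega$ does not change once $|t|\ge4^L$. We may therefore assume $|t|\le4^L$, and then $\Omega$ has radius $R\le2^{3L+1}$.

At most $2K+4$ tour edges have an endpoint in $\Omega$. Consider the other tour edges that meet $pq$. By Lemma~\ref{lem:basic}(c) they avoid $p$ and $q$, and they cut $\Omega$ in pairwise disjoint chords, each separating $p$ from $q$. Divide the chords into four classes, according to which of $p,q$ lies on the shorter arc of the chord (breaking ties arbitrarily), and on which side of the line $pq$ its tail lies.

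Let $u_1v_1,\ldots,u_\ell v_\ell$ be the chords of one class, say with $p$ on the shorter arcs. These arcs are nested. Let their central angles be $2\theta_1<\cdots<2\theta_\ell\le\pi$. The arcs from $u_i$ to $u_{i+1}$ and from $v_i$ to $v_{i+1}$ have total length $2R(\theta_{i+1}-\theta_i)$. By Lemma~\ref{lem:basic}(a),
\[
2R\sin\theta_i+2R\sin\theta_{i+1}\le|u_iu_{i+1}|+|v_iv_{i+1}|\le2R(\theta_{i+1}-\theta_i).
\]
Consequently $\theta_i\le\theta_{i+1}-\sin\theta_{i+1}\le\theta_{i+1}^3/6$, that is, $\theta_i/\sqrt6\le(\theta_{i+1}/\sqrt6)^3$. Since $\theta_\ell/\sqrt6<2^{-1/2}$, we get $\theta_1\le\sqrt6\cdot2^{-3^{\ell-1}/2}$.

On the other hand, the line $u_1v_1$ passes through two points of $P$ and misses $p$. As the coordinates are integers, its distance from $p$ is at least $2^{-L-1}$. This distance is at most $|pu_1|\le2R\theta_1$, so $\theta_1\ge2^{-4L-3}$. The two bounds give $\ell=O(\log L)$.
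\end{proof}

\begin{theorem}\label{thm:lists}
Let $H$ be a 2-optimal tour through $P$, and let $G$ consist of $H$ and any given set of $K$-Delaunay edges. A $k$-move of maximum gain in $G$ can be found in time $(K+\log L)^{O(k)}n$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:basic}(c), \ref{lem:sparse} and~\ref{lem:cross}, the graph $G$ is $O(K+\log L)$-sparse. Apply Theorem~\ref{thm:dp}.
\end{proof}

\subsection{An algorithm running in time $(k\log n)^{O(k)}n$ for random points}

From now on $m=\lceil C_0k\ln n\rceil$, where $C_0$ is a sufficiently large absolute constant. Thus $m/k$ exceeds any constant we need. Moreover, any $(nm)^{O(1)}$ events of probability $e^{-\Omega(m)}$ have total probability at most $1/n$.

A triple $(a,p,b)$ of distinct points is \emph{$r$-flat} if $|ap|,|pb|\le r$ and $|ap|+|pb|-|ab|\le r/m^7$. We call $p$ its middle point.

\begin{definition}
The set $P$ is \emph{$r$-regular at $z$} if
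\begin{itemize}
\item[(R1)] $B(z,r)$ contains at least $m$ and at most $m^2$ points of $P$, and
\item[(R2)] there are fewer than $m/10$ triples in any family of pairwise disjoint $r$-flat triples of $P$ with middle points in $B(z,r)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:regular}
Let the points of $P$ be independent, and let $\mu$ be the sum of their densities. Suppose that $\int_{B(z_0,r/2)}\mu\ge2m$ and that $\mu\le300m/r^2$ on $B(z_0,3r)$. Then with probability $1-e^{-\Omega(m)}$ the set $P$ is $r$-regular at every $z\in B(z_0,r/2)$.
\end{lemma}

\begin{proof}
We have $B(z_0,r/2)\subseteq B(z,r)\subseteq B(z_0,2r)$, so (R1) follows from Chernoff bounds for these two fixed disks.

For (R2), fix $p$. Let $x=|ap|\le r$ and $y=|pb|\le r$, and let $\psi\in[0,\pi]$ be the angle by which the path $apb$ turns. From $(x+y)^2-|ab|^2=2xy(1-\cos\psi)$ we get $x+y-|ab|\ge xy\psi^2/(\pi^2r)$. So flatness implies $\psi\le\pi rm^{-7/2}/\sqrt{xy}$. Integrating in polar coordinates, the pairs $(a,b)$ that make the triple flat have measure $O(r^4m^{-7/2})$.

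Hence the expected number of flat triples with middle point in $B(z_0,2r)$ is
\[
O\big((m/r^2)^3\cdot r^2\cdot r^4m^{-7/2}\big)=O(m^{-1/2}),
\]
which is at most $1$. Disjoint triples are independent, so $t$ disjoint ones occur with probability at most $1/t!$. Take $t=\lceil m/10\rceil$.
\end{proof}

To \emph{bypass} a point of degree two is to replace its two edges by the edge between its neighbors. The next lemma says that a long segment in a regular region passes points that are expensive for the tour and cheap for the segment.

\begin{lemma}\label{lem:absorb}
Let $\lambda=m^9r$ and $J\ge1$, and let $xy$ be a segment of length at least $(J+1)\lambda$. For $i\in[J]$, let $z_i$ be its point at distance $i\lambda$ from $x$. Suppose that, for each $i$, the set $P$ is $r$-regular at $z_i$ and the tour edges with an endpoint in $B(z_i,r)$ are pairwise compatible. Then in time $O(n)$ one can find points $p_i\in P\cap B(z_i,r)$ such that
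\begin{itemize}
\item[(a)] both tour edges at $p_i$ are shorter than $r$, and bypassing $p_i$ saves more than $r/m^7$;
\item[(b)] the path $xp_1\ldots p_Jy$ has length at most $|xy|+8Jr/m^9$.
\end{itemize}
\end{lemma}

\begin{proof}
By (R1) and Lemma~\ref{lem:basic}(b), at least $m-1728\ge m/2$ points of $B(z_i,r)$ have both tour edges shorter than $r$. Each forms a triple with its two neighbors on $H$, and each such triple intersects at most four others. So at least $m/10$ of the triples are pairwise disjoint. By (R2) one of them is not flat, and its middle point satisfies (a). One pass over $P$ finds such points for all $i$.

Each of the $J+1$ edges of the path in (b) advances at least $\lambda-2r\ge\lambda/2$ in the direction of $xy$, and at most $2r$ across it. So it exceeds its projection by at most $4r^2/\lambda$. Summing gives (b).
\end{proof}

\begin{corollary}\label{cor:long}
Suppose that a tour edge $xy$ has length at least $2m^9r$, and that $P$ is $r$-regular at its point $z$ at distance $m^9r$ from $x$. Then an improving 3-move can be found in time $O(n+m^4)$.
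\end{corollary}

\begin{proof}
Test all pairs of tour edges with an endpoint in $B(z,r)$. An incompatible pair gives an improving 2-move. Otherwise apply Lemma~\ref{lem:absorb} with $J=1$. By (a), $p_1\notin\{x,y\}$. Bypass $p_1$ and insert it into $xy$.
\end{proof}

We also use the usual fast test for 2-optimality. If $ab$ and $cd$ violate~\eqref{eq:2opt}, then $|ac|<|ab|$ or $|db|<|dc|$. So for each point it suffices to examine the points that are closer to it than its farther neighbor on $H$. We list nearby points using a range tree.

\begin{theorem}\label{thm:uniform}
Let $k\ge3$, and let $P$ consist of $n$ independent uniform points in $[0,1]^2$. With probability at least $1-1/n$, the following holds for all tours $H$ simultaneously. In time $(k\log n)^{O(k)}n$ one can find an improving $k$-move or correctly report that there is none.
\end{theorem}

\begin{proof}
Let $r=10\sqrt{m/n}$ and $\lambda=m^9r$. If $r>1$, exhaustive search is fast enough. Otherwise apply Lemma~\ref{lem:regular} to the points of an $(r/2)$-net of the square. With the stated probability, $P$ is $r$-regular at every point of the square. Then every disk of radius $O(k\lambda)$ contains $m^{O(1)}$ points of $P$.

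If some tour edge has length at least $2\lambda$, use Corollary~\ref{cor:long}. Otherwise test 2-optimality in time $m^{O(1)}n$, and return an improving 2-move if there is one. We are left with a 2-optimal tour, which almost surely is a simple polygon, with all edges shorter than $2\lambda$.

An improving $k$-move now adds only edges shorter than $2k\lambda$. Let $G$ consist of all such edges. For $pq\in E(G)$, the disk with diameter $pq$ and all tour edges meeting $pq$ lie in $B(p,(2k+2)\lambda)$. So $G$ is $m^{O(1)}$-sparse by Lemma~\ref{lem:sparse}, and Theorem~\ref{thm:dp} applies.
\end{proof}

\section{A smoothed analysis}

In this section an adversary chooses $\bar x_1,\ldots,\bar x_n\in[0,1]^2$. The set $P$ is obtained by adding to each coordinate an independent centered Gaussian of standard deviation $\sigma\le1$. The density of points may now vary greatly. A move can gain a lot among outliers and spend the gain on long edges inside a cluster, so the proof of Theorem~\ref{thm:uniform} does not apply.

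\begin{theorem}\label{thm:smoothed}
With probability at least $1-1/n$, the following holds for all tours $H$ simultaneously. Given $P$, $H$, $k$ and $\sigma$, in time $(k\log n/\sigma)^{O(k)}n$ one can find a tour shorter than $H$ or correctly report that $H$ is $k$-optimal.
\end{theorem}

\subsection{Crowded cells}

We assume $\sigma\ge1/n$, since otherwise exhaustive search is fast enough. Put
\[
h=\sigma/m,\qquad h'=\sigma/m^2,\qquad\gamma=\sigma/m^{20},\qquad\delta=\sigma/m^{22}.
\]
Divide the plane into square \emph{cells} of side $\delta$. Let $\kappa(x)$ be the number of points of $P$ in the cell of $x$. A cell is \emph{crowded} if it has at least $m^{22}$ points, and its points are then called \emph{deep}. For a deep point $x$ define
\[
r(x)=10\delta\sqrt{m/\kappa(x)},\qquad\lambda(x)=m^9r(x),\qquad\rho(x)=\min\{m^{31}r(x),h'\}.
\]
Note that $2\lambda(x)\le\delta$ and $2\lambda(x)\le\rho(x)$.

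\begin{lemma}\label{lem:gauss}
With probability at least $1-1/n$ we have $P\subseteq[-m,m]^2$, and for every deep point $x$:
\begin{itemize}
\item[(G1)] $P$ is $r(x)$-regular at every point of $B(x,h)$;
\item[(G2)] every cell meeting $B(x,h)$ contains at least $\kappa(x)/5$ points of $P$.
\end{itemize}
\end{lemma}

\begin{proof}
A point moves farther than $\sigma\sqrt m$ with probability $e^{-m/2}$, which gives the first claim. Let $\mu$ be the sum of the $n$ densities. If $|yy'|\le2h$, then
\begin{equation}\label{eq:smooth}
\mu(y')\le2\mu(y)+\sigma^{-2}.
\end{equation}
Indeed, if $|y'\bar x_i|\le\sigma m^{2/3}$, then the $i$-th density at $y'$ is at most $\exp(2m^{-1/3}+2m^{-2})\le2$ times its value at $y$. The other densities contribute at most $n\sigma^{-2}\exp(-m^{4/3}/2)\le\sigma^{-2}$ to $\mu(y')$.

Consider the $(nm)^{O(1)}$ cells that meet $[-2m,2m]^2$. By Bernstein's inequality, the number of points $\kappa$ in a cell and its expectation $\bar\kappa$ satisfy $|\kappa-\bar\kappa|\le\bar\kappa/4+m$ with probability $1-e^{-\Omega(m)}$. Suppose this holds for all these cells. A crowded cell $Q$ then has $3\kappa/4\le\bar\kappa\le7\kappa/5$. Average~\eqref{eq:smooth} over $Q$, in both directions. As $\kappa/\delta^2$ is much larger than $\sigma^{-2}$, we obtain
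\begin{equation}\label{eq:density}
\frac{\kappa}{3\delta^2}\le\mu\le\frac{3\kappa}{\delta^2}\qquad\text{at all points within distance $3h/2$ of $Q$.}
\end{equation}
Every cell in (G2) therefore has expected size at least $\kappa/3$, and actual size at least $\kappa/4-m\ge\kappa/5$.

Condition~\eqref{eq:density} is a deterministic property of the pair $(Q,\kappa)$. For every pair with this property and $m^{22}\le\kappa\le n$, put $r=10\delta\sqrt{m/\kappa}$. Then~\eqref{eq:density} reads $100m/(3r^2)\le\mu\le300m/r^2$. Apply Lemma~\ref{lem:regular} to the points of an $(r/2)$-net of the $h$-neighborhood of $Q$. This involves $(nm)^{O(1)}$ events in total, and a union bound gives (G1).
\end{proof}

From now on we assume the conclusion of Lemma~\ref{lem:gauss}. Let $S$ consist of all points that are not deep, together with one representative from each crowded cell. Then $|S|=(m/\sigma)^{O(1)}$. Let $\nu:P\to S$ send each deep point to the representative of its cell and fix the other points. Thus $\nu$ moves every point by at most $2\delta$.

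Let $G$ consist of $H$, all pairs in $S$, and the \emph{local} edges, that is, the pairs $xy$ with $x$ deep and $|xy|\le\rho(x)$. By (G1) and (R1), the disk $B(x,2\rho(x))$ contains $m^{O(1)}$ points for each deep $x$. So $G$ can be built in time $(m/\sigma)^{O(1)}n$.

\begin{lemma}\label{lem:steps}
If $x$ is deep and $u,v\in P\cap B(x,h/2)$, then $G$ contains a path from $u$ to $v$ whose edges have length at most $3r(x)$.
\end{lemma}

\begin{proof}
Subdivide the segment $uv$ into pieces of length at most $r(x)$. By (G1), each inner subdivision point is within $r(x)$ of a point of $P$. This gives a walk from $u$ to $v$ with steps of length at most $3r(x)$. A step with no deep end is a pair in $S$. If a step has a deep end $y$, then $x\in B(y,h)$, and (G2) gives $\kappa(x)\ge\kappa(y)/5$. Hence $3r(x)\le7r(y)\le\rho(y)$, and the step is a local edge.
\end{proof}

\subsection{The algorithm and its running time}

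\heading{Step 1}
If a deep point $x$ has a tour edge of length at least $2\lambda(x)$, improve $H$ using (G1) and Corollary~\ref{cor:long}, and stop. Otherwise all tour edges at deep points are shorter than $\delta$.

\heading{Step 2}
Test 2-optimality, and stop if an improving 2-move is found. We examine $m^{O(1)}$ points for each deep point and $n$ points for each of the others. This takes time $(m/\sigma)^{O(1)}n$.

\heading{Step 3}
Call a pair in $S$ \emph{discounted} if it has a deep end and length at least $h'/2$. No tour edge is discounted. Let $\tilde w(e)=w(e)-\gamma$ for discounted edges and $\tilde w(e)=w(e)$ for the other edges of $G$. Use Theorem~\ref{thm:dp} to find an Eulerian modification of size $4k$ with maximum $\tilde w$-gain. If this gain is positive, return a shorter tour by Lemma~\ref{lem:sound} below. Otherwise report that $H$ is $k$-optimal.

\medskip
To bound the time of Step 3, we check that $G$ is $(m/\sigma)^{O(1)}$-sparse. The pairs in $S$ contribute at most $|S|\cdot|\Bb|$ edges to $G/\Bb$. Let $xy$ be a local edge, with $x$ deep and $|xy|\le\rho(x)$. The disk with diameter $xy$ contains $m^{O(1)}$ points. The tour edges that meet $xy$ and are shorter than $r(x)$ lie in $B(x,2\rho(x))$, so there are $m^{O(1)}$ of them. By Lemma~\ref{lem:basic}(b), only $O(\rho(x)/r(x))=m^{O(1)}$ other tour edges meet $xy$. As $H$ is almost surely a simple polygon, Lemma~\ref{lem:sparse} applies to $H$ together with the local edges. So Step 3 takes time $(m/\sigma)^{O(k)}n$.

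\subsection{Correctness}

The following two lemmas complete the proof of Theorem~\ref{thm:smoothed}. In both we assume that the algorithm has reached Step 3.

\begin{lemma}\label{lem:sound}
Given an Eulerian modification of size $4k$ with positive $\tilde w$-gain, one can find a tour shorter than $H$ in time $O(n+k)$.
\end{lemma}

\begin{proof}
Let $M$ be its result. If no discounted edge is added, then $w(M)<w(H)$, and we shortcut $M$. Otherwise $w(M)<w(H)+4k\gamma$, and some added edge $xy$ has a deep end $x$ and length at least $h'/2$.

Put $r=r(x)$, $\lambda=\lambda(x)$ and $J=\lfloor h'/(2\lambda)\rfloor-1$. Since $\lambda\le\delta/2$, we have $J\ge h'/(4\lambda)\ge16k$. By (G1) and 2-optimality, Lemma~\ref{lem:absorb} gives points $p_1,\ldots,p_J$. Discard those incident with an edge of the modification. There are at most $8k$ of them, so at least $J/2$ points remain. Each remaining point has only its two tour edges in $M$. No two are adjacent, because their mutual distances exceed $r$.

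Bypass all the remaining points and route one copy of $xy$ through them. The multigraph stays connected and its degrees stay even. By the triangle inequality, discarding points did not lengthen the path in Lemma~\ref{lem:absorb}(b). So the weight drops by at least
\[
\frac{Jr}{2m^7}-\frac{8Jr}{m^9}\ge\frac{Jr}{4m^7}\ge\frac{h'}{16m^{16}}=\frac{m^2\gamma}{16}>4k\gamma .
\]
Shortcutting now gives a tour shorter than $H$.
\end{proof}

\begin{lemma}
If $H$ has an improving $k$-move in the complete graph on $P$, then $G$ has an Eulerian modification of size $4k$ with positive $\tilde w$-gain.
\end{lemma}

\begin{proof}
Let $(E^-,E^+)$ be the move, with $E^-\cap E^+=\emptyset$, and let $H'$ be its result. In each of two cases we construct a modification in $G$ of size $2k$ that removes at most $k$ edges and whose result $M_0$ has even degrees. We also construct a set $\Pi\subseteq E(G)$ such that $M_0\cup\Pi$ is connected. Since $M_0$ has at most $k$ components, fewer than $k$ edges of $\Pi$ suffice to connect it. Adding each of them twice gives an Eulerian modification of size $4k$. We denote its result by $M$.

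\mycase{1} Some edge of $E^+$ has a deep end and length at least $h'$.

Let $E_0^-$ consist of the edges of $E^-$ with no deep end. Let $E_0^+$ be the multiset of pairs $\nu(u)\nu(v)$ for $uv\in E^+\cup(E^-\setminus E_0^-)$, omitting loops. Let $M_0=H-E_0^-+E_0^+$. All degrees in $E^-\cup E^+$ are even, and this remains true after applying $\nu$. As $\nu$ fixes the edges of $E_0^-$, all degrees in $M_0$ are even. The edges of $E^-\setminus E_0^-$ are shorter than $\delta$, and $\nu$ lengthens an edge by at most $4\delta$. Hence $w(M_0)\le w(H')+10k\delta$.

For every deep end $u$ of an edge of $E^+$, put into $\Pi$ the path from $u$ to $\nu(u)$ given by Lemma~\ref{lem:steps} with $x=u$. Its edges are shorter than $\delta$. The ends of every edge of $H'$ are connected in $M_0\cup\Pi$, so this multigraph is connected. We get $w(M)\le w(H')+12k\delta$.

The image of the long edge of $E^+$ has a deep end and length at least $h'-4\delta\ge h'/2$, so it is discounted. Since $\gamma=m^2\delta>12k\delta$, we conclude that $\tilde w(M)<w(H')<w(H)$.

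\mycase{2} Every edge of $E^+$ with a deep end is shorter than $h'$.

Every vertex has the same degree in $E^-$ as in $E^+$. So their union splits into closed walks that alternate between the two sets. Call a walk \emph{wasteful} if it adds an edge outside $G$. Let $M_0$ be the result of applying only the other walks to $H$. All its degrees equal two.

Consider a wasteful walk $W$ and an edge $xy\notin E(G)$ that it adds. This edge is not a pair in $S$, so we may assume that $x$ is deep. It is not local either, so $m^{31}r(x)<|xy|<h'$. Therefore $r(x)<\delta/m^{11}$, which means that $\kappa(x)>100m^{23}$. By (G2), every point $u\in P\cap B(x,h)$ is deep and satisfies $r(u)\le3r(x)$.

All edges of $W$ at deep points are shorter than $h'$, and $W$ has at most $2k$ edges. Following $W$ from $x$, we see by induction that it stays in $B(x,2kh')\subseteq B(x,h/2)$. In particular, each edge it removes is shorter than $6m^9r(x)$. Thus the weight added by $W$ exceeds the weight it removes by at least
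\[
m^{31}r(x)-6km^9r(x)>6k\,r(x).
\]
For every edge added by $W$, put into $\Pi$ the path between its ends given by Lemma~\ref{lem:steps} for the point $x$. Do this for all wasteful walks. Then $M_0\cup\Pi$ connects the ends of every edge of $H'$, so it is connected.

Charge each doubled edge of $M$ to a wasteful walk that put it into $\Pi$. The walk $W$ is charged at most $k\cdot2\cdot3r(x)$, which is less than we saved by omitting it. Hence $\tilde w(M)\le w(M)\le w(H')<w(H)$.
\end{proof}

\end{document}
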